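# Geometric shapes for Kashaev's state sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saddle-point approach to the volume conjecture needs a description of a link that suits both the quantum dilogarithm and the hyperbolic structure. We prove three existence theorems of this kind for all hyperbolic links.

First, the ambient manifold has a triangulation in which the link is a union of edges, with nonnegative dihedral angles that add up to $0$ around the link and to $2\pi$ around every other edge, and whose volume is the hyperbolic volume. Second, the contour of the associated dilogarithm potential cannot be deformed below the volume. Third, the link has a diagram with no pinched crossing, which proves a conjecture of McPhail-Snyder.

These results concern the classical limit. They do not prove the volume conjecture.

## 1 Introduction

### 1.1 Background and motivation

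Let $K\subset S^3$ be a hyperbolic knot and $\langle K\rangle_N$ its Kashaev invariant. The volume conjecture [Kas97, MM01] asserts that

$$\lim_{N\to\infty}\frac{2\pi}{N}\log|\langle K\rangle_N|=\operatorname{Vol}(S^3\setminus K).$$

McPhail-Snyder's thesis [McP21] extends $\langle K\rangle_N$ to an invariant of a knot together with a representation $\rho:\pi_1(S^3\setminus K)\to \mathrm{SL}_2(\mathbb C)$. The growth rate is conjectured to be the same for every boundary-parabolic $\rho$ [McP25, Conjecture 1].

There are two kinds of state sum for such invariants, both with one quantum dilogarithm for each tetrahedron. One uses a triangulation of $S^3$ containing $K$ in its $1$-skeleton [Kas94, BB04]. The other uses the octahedral decomposition of a diagram [Kas95, McP21].

In either case the standard plan is to replace the sum by integrals and then move the contour onto the saddle point given by the hyperbolic structure. See [McP26, §1] for an account. The plan raises three questions about geometry.

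1. Is there a triangulation of the first kind that carries the hyperbolic structure with no negatively oriented tetrahedra?
2. Is the contour actually caught at the level of the volume, or could it slip to a lower level?
3. Is there a diagram whose octahedra are nondegenerate at the hyperbolic structure?

The thesis raises the existence problem for shapes of diagrams, and question 3 is the subject of a conjecture in [McP24, §5], repeated in [McP26]. We answer all three questions, the second for the potential function and the class of contours defined below.

### 1.2 Statement of results

Throughout, $W$ is a closed oriented $3$-manifold and $L\subset W$ is a nonempty link whose complement $M$ has a complete hyperbolic metric of finite volume. Triangulations are given by face pairings, so an edge may be a loop.

**Definition 1.1.** An *H-triangulation* of $(W,L)$ is a triangulation of $W$ in which each component of $L$ is a single edge, and every vertex lies on $L$.

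An *angle assignment* gives each tetrahedron three numbers $\alpha,\beta,\gamma\in[0,\pi]$ with sum $\pi$, one for each pair of opposite edges. The *weight* of an edge is the sum of the angles around it. The assignment is *balanced* if the edges of $L$ have weight $0$ and all other edges have weight $2\pi$. Its *volume* is the sum over tetrahedra of

$$v(\alpha,\beta,\gamma)=\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma),\qquad \Lambda(x)=-\int_0^x\log|2\sin s|\,ds .$$

The weights $0$ and $2\pi$ are the classical counterpart of the condition on charges in the state sums of [Kas94, BB04]. They are also the limiting weights in the conjecture of Andersen and Kashaev [AK14].

**Theorem 1.** *The pair $(W,L)$ has an H-triangulation $\mathcal H$ with a balanced angle assignment of volume $\operatorname{Vol}(M)$. No balanced assignment on $\mathcal H$ has larger volume.*

Suppose $\mathcal H$ has $n$ tetrahedra, and let $S=\{Z\in\mathbb C:0\le \operatorname{Im}Z\le2\pi\}$. In §3 we recall the *potential*

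$$V(Z)=\sum_{j=1}^n \operatorname{Li}_2(e^{Z_j})+\tfrac12\,Z^{T}QZ-i\pi\,\kappa\cdot Z,\qquad Z\in S^n,$$

whose critical point equations are the logarithmic gluing equations of $\mathcal H$ with balanced weights.

A *contour* is a continuous map $\Gamma:[0,2\pi]^n\to S^n$ such that $\operatorname{Im}\Gamma_j(\theta)=\theta_j$ whenever $\theta_j\in\{0,2\pi\}$. The basic example is $\Gamma(\theta)=i\theta$. Along it the shapes $e^{Z_j}$ run over the unit circle, as the arguments of the cyclic quantum dilogarithms do in the large $N$ limit. Any deformation that keeps the boundary of this example on the corresponding walls of $S^n$ is again a contour.

**Theorem 2.** *For the triangulation $\mathcal H$ of Theorem 1, every contour $\Gamma$ satisfies*

$$\max_\theta\ \operatorname{Im}V(\Gamma(\theta))\ \ge\ \operatorname{Vol}(M).$$

Now let $W=S^3$, and let $\rho$ send every meridian to a parabolic element other than $\pm1$. Each arc of a diagram then has a fixed point in $\mathbb{CP}^1$, that of its Wirtinger generator. A crossing is *pinched* if its over-arc and under-arcs have the same fixed point. At such a crossing all four tetrahedra of the octahedron degenerate.

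**Theorem 3.** *Let $L\subset S^3$ be any link, and let $\rho$ be a representation as above with nonabelian image. Then $L$ has a diagram with no crossing pinched for $\rho$.*

**Corollary 4.** *Every hyperbolic link has a diagram with no crossing pinched for its complete hyperbolic structure.*

For knots, such diagrams are called *essential*, and by [McP24, Theorem 3] they are the *arc-faithful* diagrams. Corollary 4 therefore proves the conjecture of [McP24, §5] that every hyperbolic knot has one. It also shows that the nondegeneracy hypothesis of the exact state integral formula in [McP26] can be met at the hyperbolic holonomy of every hyperbolic knot.

### 1.3 What is not proved

These theorems fall short of the volume conjecture, and we prove no asymptotic statement about any quantum invariant. The state sums serve only as motivation.

Theorem 2 bounds the height of a contour from below. It does not produce a contour of that height. Nor does it rule out cancellation with contributions from other Fourier modes or from degenerate solutions of the gluing equations. We also do not claim that $\mathcal H$ has a branching, or that its edges have distinct endpoints, as some versions of the state sums require.

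### 1.4 Relationship to other work

The closest predecessor of Theorem 1 that I know is the work of Ben Aribi, Guéritaud and Piguet-Nakazawa [BGP23], who construct geometric ideal triangulations and companion H-triangulations for twist knots. Our proof starts from the decomposition of Epstein and Penner [EP88], subdivided with flat tetrahedra as in Petronio and Porti [PP00]. Adding a meridian disc to a spine is a standard way to perform Dehn filling [Mat07]. The new point is that a *straight* meridian on the Ford spine satisfies all the weight conditions at once.

The maximality statement uses the concavity argument of Casson and Rivin [Riv94, FG11]. Convexity of the potential along a slice of constant angles is familiar from the Teichmüller TQFT [AK14, BGP23], where that slice is the contour of integration. In Theorem 2 it serves instead as an obstacle that every contour must meet.

Corollary 4 was known for alternating links, by Garoufalidis, Moffatt and Thurston [GMT16] and Sakuma and Yokota [SY18]. Cho [Cho16] and Detcherry and Garoufalidis [DG20] study which representations are seen by the gluing equations of a diagram. Our move is similar in spirit to those used by Kalelkar, Schleimer and Segerman [KSS24] for essential triangulations.

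### 1.5 Summary of the sections

Section 2 proves Theorem 1, and §3 deduces Theorem 2 from it. Section 4 proves Theorem 3 and can be read independently.

## 2 Triangulations from the Ford spine

### Overview

We work with spines, so tetrahedra become vertices and edges become regions. The regions of the Ford spine are convex Euclidean polygons, and their exterior angles are dihedral angles. In this picture, weight $2\pi$ is the statement that the exterior angles of a convex polygon add up to $2\pi$.

We attach a disc along a straight meridian. The meridian cuts the polygons into smaller convex polygons, so these still have weight $2\pi$. It never turns, so the new disc has weight $0$.

### 2.1 Euclidean structures on the faces

Choose disjoint horoball neighborhoods of the cusps of $M$. The *Ford spine* $\Sigma_0\subset M$ is the set of points with more than one shortest path to their union.

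By [EP88], $\Sigma_0$ is a finite complex dual to a decomposition of $M$ into convex ideal polyhedra. Its faces are dual to edges, its edges to ideal polygons, and its vertices to polyhedra. Projection along the shortest paths tiles each cusp torus by the faces of $\Sigma_0$. Every face occurs as two tiles, one for each of its sides.

**Lemma 2.1.**

(a) *Each tile is a convex Euclidean polygon.*

(b) *The two tiles of a face induce the same Euclidean metric on that face.*

(c) *Let $F$ be the face dual to an edge $e$. The exterior angle of $F$ at a corner equals the dihedral angle along $e$ of the polyhedron dual to that corner.*

*Proof.* Work in upper half-space, with one horoball equal to $\{t\ge1\}$. Another horoball, with center $p\in\mathbb C$ and Euclidean diameter $\delta_p$, is separated from the first by a bisector, namely the hemisphere with center $p$ and radius $\sqrt{\delta_p}$.

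The tile belonging to $p$ is the set of $w\in\mathbb C$ at which $\delta_p-|w-p|^2$ is at least as large as the corresponding quantity for every other center. Differences of these functions are affine in $w$, which gives (a).

The side separating the tiles of $p$ and $p'$ has outward normal $p'-p$. So the exterior angle between consecutive sides with normals $p'-p$ and $p''-p$ is the angle $\angle\,p'pp''$. This is the dihedral angle along the vertical edge over $p$, which gives (c).

Finally, reflection in the bisector fixes the face pointwise and exchanges the two horoballs. It therefore identifies the two projections by an isometry of horospheres. This gives (b). ∎

### 2.2 Subdividing the polyhedra

Triangulate each polyhedron by coning from one of its vertices. Each ideal polygon then receives a triangulation from each of its two sides. Connect these by a sequence of diagonal flips, and insert one flat tetrahedron for each flip. A flat tetrahedron has angle $\pi$ on the two diagonals involved and angle $0$ on its other four edges.

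The result is an ideal triangulation $\mathcal T$ of $M$, as in [PP00]. Its angles are nonnegative, every edge has weight $2\pi$, and its volume is $\operatorname{Vol}(M)$.

Let $\Sigma$ be the spine dual to $\mathcal T$. We draw it so that it agrees with $\Sigma_0$ outside small balls about the vertices of $\Sigma_0$ and thin tubes about its edges. All vertices of $\Sigma$, including those dual to flat tetrahedra, are placed inside the balls.

Inside the tube about an edge $\varepsilon$, the spine $\Sigma$ is the product of $\varepsilon$ with a trivalent planar tree. The tree is dual to one of the triangulations of the polygon dual to $\varepsilon$. There are thus three kinds of region in $\Sigma$.

- *Faces* come from faces of $\Sigma_0$. By Lemma 2.1(c), the angles of $\mathcal T$ at the corners of a face that lie in one ball add up to the exterior angle of the corresponding Euclidean corner.
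- *Strips* run along a tube from one ball to another. They are dual to diagonals of a polygon.
- *Small regions* lie inside a ball.

The angles of $\mathcal T$ at each end of a strip add up to $\pi$. To see this, follow the dual diagonal through the stack of flat tetrahedra toward that end. Either it is removed by a flip, which contributes $\pi$, or it reaches the boundary of a polyhedron, whose tetrahedra contribute $\pi$ in total. Every other flat tetrahedron on the way contributes $0$.

If all the polyhedra are tetrahedra, then $\Sigma=\Sigma_0$ and there are only faces.

### 2.3 Attaching the meridian discs

On each cusp torus choose a closed Euclidean geodesic that is a meridian of $L$ and misses the vertices of the tiling. Let $c$ be the union of these geodesics. We take the balls and tubes above small enough for this choice.

The curve $c$ crosses the sides of tiles transversely at finitely many points. Some of these points may have the same image in $\Sigma_0$. Move each of them slightly along its side so that the images become distinct, and join consecutive points by straight segments. This gives a simple polygonal curve $c'$ isotopic to $c$.

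In each face, the image of $c'$ consists of two families of straight chords, one from each side. Chords in the same family are disjoint. All the chords have distinct endpoints, so two chords from different families are disjoint or cross once, transversely.

Where $c'$ passes over an edge $\varepsilon$ of $\Sigma_0$, its image in $\Sigma$ runs through the tree from one leaf to an adjacent leaf, at a fixed position along $\varepsilon$. On the way it may cross some strips. Different passages occur at different positions, so the chords in a strip are disjoint. The curve misses the small regions.

Choose a sequence of such curves $c'$ converging to $c$. The number of chords is fixed, so only finitely many combinatorial patterns occur. After passing to a subsequence we may assume that the pattern is constant.

The complement $W\setminus\Sigma$ is a union of open solid tori with core $L$. In each of them attach a meridian disc along the corresponding component of $c'$. Call the resulting polyhedron $P$.

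**Lemma 2.2.** *The polyhedron $P$ is dual to an H-triangulation $\mathcal H$ of $(W,L)$. The edges of $L$ are dual to the meridian discs.*

*Proof.* The attaching curves are in general position on $\Sigma$, so $P$ is a simple polyhedron. It has the old vertices of $\Sigma$, and new vertices of two types:

- type I, where an attaching curve crosses an edge of $\Sigma$;
- type II, where two chords on opposite sides of a face cross.

Every triple line contains a vertex. Every region is a disc, since it is a meridian disc or a piece of a disc cut along chords that meet pairwise at most once. Thus $P$ is a special polyhedron.

The complement of $P$ has one open ball for each component of $L$. By the duality between special spines and triangulations [Mat07, Chapter 1], $P$ determines a triangulation of $W$ with one vertex in each ball.

The edge dual to a meridian disc crosses that disc once and is unknotted in the complementary ball. It is therefore a core of the solid torus, and after an isotopy it is the corresponding component of $L$. ∎

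### 2.4 The angles

Six corners of regions meet at a vertex of $P$, one for each edge of the dual tetrahedron. Two corners correspond to opposite edges exactly when they share no triple line. We assign angles as follows.

**Old vertices** keep the angles of $\mathcal T$.

**Type I vertices.** Such a vertex lies over an edge $\varepsilon$ of $\Sigma_0$. Orient $\varepsilon$ and $c$. Let $\theta\in(0,\pi)$ be the angle in the cusp torus between these two directions at the corresponding crossing of the straight curve $c$.

At the vertex the attaching curve leaves a region $R$ of $\Sigma$ and enters a region $R'$. It cuts them locally into $R_\pm$ and $R'_\pm$, where $+$ is the side toward the head of $\varepsilon$. The other two corners belong to the third region $R''$ along that edge of $\Sigma$, and to the meridian disc $D$. The opposite pairs and their angles are:

| pair of corners | angle |
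|---|---|
| $R_+,\ R'_-$ | $\theta$ |
| $R_-,\ R'_+$ | $\pi-\theta$ |
| $R'',\ D$ | $0$ |

**Type II vertices.** The two chords divide the face locally into four quadrants. Give each quadrant the limit of its exterior angle as $c'\to c$. These limits are $\varphi,\pi-\varphi,\varphi,\pi-\varphi$ in cyclic order, for some $\varphi\in[0,\pi]$. The remaining two corners belong to meridian discs, and we give them angle $0$.

In every case opposite corners have equal angles and the three angles add up to $\pi$. So we have defined an angle assignment on $\mathcal H$.

**Proposition 2.3.** *This assignment is balanced and has volume $\operatorname{Vol}(M)$.*

*Proof.* All corners of the meridian discs have angle $0$, so the edges of $L$ have weight $0$. The small regions are unchanged and have weight $2\pi$.

*Pieces of strips.* A chord across a strip has a type I vertex at each end, and both use the same angle $\theta$. The strip plays the role of $R'$ at one end and of $R$ at the other. Hence the chord contributes $(\pi-\theta)+\theta=\pi$ to the piece on each of its sides.

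Each end of the strip contributes $\pi$, by §2.2. Vertices at which the strip plays the role of $R''$ contribute $0$. Every piece is bounded by two objects, each a chord or an end, so it has weight $2\pi$.

*Pieces of faces.* For each curve $c'$ in our sequence, a piece of a face is a convex Euclidean polygon, by Lemma 2.1(a) and (b). Its exterior angles add up to $2\pi$. We compare them with the assigned angles.

- At a corner of the original face, the exterior angle is the sum of the angles at the old vertices in that ball.
- At a crossing of chords, the exterior angle converges to the assigned angle by definition.
- At the end of a chord, the direction of the chord converges to that of $c$. If $c$ enters the face there, the pieces $R'_+$ and $R'_-$ have limiting interior angles $\theta$ and $\pi-\theta$, so their exterior angles tend to $\pi-\theta$ and $\theta$. If $c$ leaves the face, the exterior angles of $R_+$ and $R_-$ tend to $\theta$ and $\pi-\theta$. Both agree with the table.
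- A vertex at which the piece plays the role of $R''$ lies in the interior of a straight side. Its exterior angle is $0$, which is the assigned angle.

The combinatorial pattern is constant along the sequence. Passing to the limit shows that the piece has weight $2\pi$.

*Volume.* Every new tetrahedron has angles $(0,x,\pi-x)$. Since $\Lambda(0)=0$ and $\Lambda(\pi-x)=-\Lambda(x)$, its volume is $0$. The old tetrahedra have total volume $\operatorname{Vol}(M)$. ∎

### 2.5 Maximality

**Lemma 2.4.** *Every balanced assignment on $\mathcal H$ restricts to an assignment on $\mathcal T$ with the same volume, in which all edges have weight $2\pi$.*

*Proof.* Angles are nonnegative, so every corner of a meridian disc has angle $0$. Each new tetrahedron has such a corner. Its angles are therefore $(0,x,\pi-x)$, and its volume is $0$.

Suppose a region of $\Sigma$ is cut by $m$ chords with $k$ crossings. It then has $m+k+1$ pieces, of total weight $2\pi(m+k+1)$.

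Each of the $2m$ chord ends contributes $\pi$ to this total, and each crossing contributes $2\pi$. The corners of type $R''$ are opposite to a meridian disc and contribute $0$. The old vertices therefore contribute

$$2\pi(m+k+1)-2\pi m-2\pi k=2\pi. \qquad ∎$$

**Lemma 2.5.** *An assignment on $\mathcal T$ in which all edges have weight $2\pi$ has volume at most $\operatorname{Vol}(M)$.*

*Proof.* Let $\ell_e$ be the signed length of the edge $e$ between the chosen horoballs. For a tetrahedron with vertices $0,1,2,3$, set

$$a=e^{(\ell_{01}+\ell_{23})/2},\qquad b=e^{(\ell_{02}+\ell_{13})/2},\qquad d=e^{(\ell_{03}+\ell_{12})/2}.$$

A horospherical cross-section of the tetrahedron is similar to the Euclidean triangle with sides $a,b,d$. This triangle is degenerate when the tetrahedron is flat. Its angles opposite $a,b,d$ are the corresponding dihedral angles.

Consider the function

$$f(\alpha,\beta,\gamma)=v(\alpha,\beta,\gamma)+\alpha\log a+\beta\log b+\gamma\log d$$

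on the simplex of angles. It is concave, because $v$ is [Riv94, FG11]. Since $\Lambda'(x)=-\log(2\sin x)$, its critical point equation is the law of sines. Hence $f$ attains its maximum at the geometric angles when the tetrahedron is not flat. The flat case follows by approximating the degenerate triangle by nondegenerate ones.

Now add these inequalities over all tetrahedra. For any assignment with all weights equal to $2\pi$, the linear terms add up to $\pi\sum_e\ell_e$. They are thus the same for the given assignment and for the geometric one, and they cancel. ∎

*Proof of Theorem 1.* Lemma 2.2 and Proposition 2.3 give existence. Lemmas 2.4 and 2.5 give maximality. ∎

## 3 Contours

### Overview

The angles of Theorem 1 determine a real $n$-dimensional slice of $S^n$. We show that $\operatorname{Im}V\ge\operatorname{Vol}(M)$ on the whole slice, and that every contour meets it. The first statement uses the nonnegativity of the angles in an essential way.

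### 3.1 The potential

Label the three angles of the $j$th tetrahedron $\alpha_j,\beta_j,\gamma_j$, in the cyclic order determined by the orientation of $W$. Eliminating $\gamma_j=\pi-\alpha_j-\beta_j$ turns the balancing conditions into affine equations in $(\alpha,\beta)\in\mathbb R^{2n}$.

We use the following case of Neumann's theorem [Neu92, Theorem 4.1]. For a triangulation of a closed oriented $3$-manifold, the solutions of the corresponding homogeneous equations form a Lagrangian subspace for the form $\sum_j d\alpha_j\wedge d\beta_j$.

A Lagrangian subspace projects isomorphically onto some set of $n$ coordinates containing one of $\alpha_j,\beta_j$ for each $j$. Cyclic relabeling of a tetrahedron preserves the symplectic form, so we may take these coordinates to be the $\alpha_j$.

The affine equations have a solution by Theorem 1. They are therefore equivalent to

$$\beta+Q\alpha=\pi\kappa, \tag{3.1}$$

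where $Q$ is a symmetric rational matrix and $\kappa$ is a rational vector.

**Definition 3.1.** A *potential* of $\mathcal H$ is the function

$$V(Z)=\sum_j\operatorname{Li}_2(e^{Z_j})+\tfrac12Z^TQZ-i\pi\,\kappa\cdot Z$$

obtained from any such labeling. We use the principal branch of $\operatorname{Li}_2$ on the interior of $S$, and extend it continuously to the boundary.

Put $Z'_j=-\log(1-e^{Z_j})$. The critical point equations of $V$ are $Z'+QZ=i\pi\kappa$. These are the complexification of (3.1), that is, the logarithmic gluing equations with balanced weights.

### 3.2 The obstruction

**Lemma 3.2.** *Suppose $\alpha,\beta,\gamma\ge0$ and $\alpha+\beta+\gamma=\pi$. Then for every $y\in\mathbb R$,*

$$\operatorname{Im}\operatorname{Li}_2(e^{y+i\alpha})-\beta y\ \ge\ v(\alpha,\beta,\gamma).$$

*Proof.* First assume that all three angles are positive, and put $z=e^{y+i\alpha}$. The derivative of the left side with respect to $y$ is $-\arg(1-z)-\beta$.

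As $y$ runs over $\mathbb R$, the quantity $-\arg(1-z)$ increases from $0$ to $\pi-\alpha$. So the left side has a unique minimum, attained when the triangle with vertices $0,1,z$ has angles $\alpha,\beta,\gamma$. Its value there is

$$\operatorname{Im}\operatorname{Li}_2(z)+\arg(1-z)\log|z|.$$

This is the Bloch–Wigner dilogarithm of $z$, which equals $v(\alpha,\beta,\gamma)$.

For fixed $y$, both sides of the inequality are continuous on the closed simplex of angles. The general case follows. ∎

*Proof of Theorem 2.* Let $(\alpha,\beta,\gamma)$ be the balanced assignment of Theorem 1. For $y\in\mathbb R^n$, equation (3.1) and Lemma 3.2 give

$$
\begin{aligned}
\operatorname{Im}V(y+i\alpha)
&=\sum_j\operatorname{Im}\operatorname{Li}_2(e^{y_j+i\alpha_j})+y\cdot(Q\alpha-\pi\kappa)\\
&=\sum_j\Big(\operatorname{Im}\operatorname{Li}_2(e^{y_j+i\alpha_j})-\beta_jy_j\Big)\\
&\ge\sum_j v(\alpha_j,\beta_j,\gamma_j)=\operatorname{Vol}(M).
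\end{aligned}
$$

Now let $\Gamma$ be a contour. The map $\operatorname{Im}\Gamma$ sends the cube $[0,2\pi]^n$ to itself and preserves each facet. By the Poincaré–Miranda theorem it is surjective. Thus $\Gamma$ passes through a point of the form $y+i\alpha$, and there $\operatorname{Im}V\ge\operatorname{Vol}(M)$. ∎

**Remark 3.3.** The same argument applies to any balanced assignment and bounds the contour below by its volume. By the second part of Theorem 1, the best bound obtainable in this way is exactly $\operatorname{Vol}(M)$.

## 4 Removing pinched crossings

### Overview

A crossing is pinched when the vertical segment between its two strands joins a fixed point to itself. We slide a finger of the link between the strands. This changes the homotopy class of the segment, and we can arrange that none of the new crossings is pinched.

### 4.1 Fixed points of arcs

Place the basepoint above the plane of the diagram. For an arc $x$, let $g_x$ be the image under $\rho$ of its Wirtinger generator, and let $p_x\in\mathbb{CP}^1$ be the unique fixed point of $g_x$.

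At a crossing with over-arc $x$, the fixed points of the two under-arcs differ by the action of $g_x^{\pm1}$. Since $g_x$ fixes $p_x$, one under-arc has fixed point $p_x$ if and only if the other does. To test whether a crossing is pinched, it therefore suffices to compare the over-arc with either under-arc.

Parabolic elements with a common fixed point commute. Since $\rho$ has nonabelian image, the points $p_x$ are not all equal.

### 4.2 The finger move

**Lemma 4.1.** *If a diagram has a pinched crossing, then $L$ has a diagram with fewer pinched crossings.*

*Proof.* Draw the pinched crossing with its over-strand $x$ running north–south and its under-strand running east–west. All its arcs have the same fixed point $p$. Let $C$ be a small circle about the crossing.

Choose an embedded path in the plane that starts on the northwest quarter of $C$, stays outside $C$, is transverse to the diagram, and ends on an arc whose fixed point is not $p$. Stop the path at the first such arc $u$ that it meets. Every strand crossed before $u$ has fixed point $p$.

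Place the disc bounded by $C$ horizontally, at a height between the two strands of the crossing. It is disjoint from $L$. Join it to $u$ by a thin untwisted band that follows the path and passes over every strand it meets.

The band and the disc form an embedded disc meeting $L$ only in a subarc of $u$. Push that subarc across it. This is an isotopy of $L$, and it leaves the Wirtinger generators unchanged outside a neighborhood of the band and the disc. In particular, all the other old crossings keep their fixed points.

The two edges of the band and the western half of $C$ carry the fixed point $p_u\ne p$. The eastern half of $C$ is reached by passing under $x$, so it carries $g_x^{\pm1}p_u$. This point also differs from $p$, because $g_x$ fixes $p$.

The following table lists all crossings that are new or have changed. In each row we compare the over-arc with one of the under-arcs.

| crossing | over-arc | an under-arc |
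|---|---|---|
| band over an old strand | $p_u$ | $p$ |
| west point of $C$ | $p_u$ | $p$ |
| east point of $C$ | $g_x^{\pm1}p_u$ | $p$ |
| north and south points of $C$ | $p$ | $p_u$ |
| the original crossing | $p$ | $g_u^{\pm1}p$ |

In the last row, the under-strand has passed beneath the western half of $C$ before it reaches the original crossing. We have $g_u^{\pm1}p\ne p$, because $p_u$ is the only fixed point of $g_u$.

The two points in each row are distinct. So the original crossing is no longer pinched, and no new pinched crossing has appeared. ∎

*Proof of Theorem 3.* Start with any diagram, and apply Lemma 4.1 until no pinched crossings remain. ∎

*Proof of Corollary 4.* A lift of the holonomy of the complete structure is faithful, has nonabelian image, and sends meridians to parabolic elements other than $\pm1$. Apply Theorem 3. ∎

**Remark 4.2.** For a representation equipped with a choice of peripheral eigenlines, the absence of pinched crossings is a Zariski open condition. The diagram of Corollary 4 therefore works on a dense open subset of the component of such decorated representations that contains the complete structure.
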